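# The Price of Group Size in Group Inference: Statistical and Computational Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sample size needed for classical inference about $m$ regression coefficients when the design is Gaussian with unknown covariance and the nuisance vector is supported on $g$ groups of $d$ variables. Write $s=gd$ and ignore logarithms. The de-biased group Lasso is known to work when $n\gg gs(m+d)$. We give a polynomial-time procedure whose chi-squared tests and confidence ellipsoids are valid, with power of the classical order, when $n\gg gs$, for every $m=o(n)$. A Gaussian expansion of the whole estimator, with a remainder that vanishes in Euclidean norm, costs more. When the number of groups is polynomially large, it exists if and only if $n\gg m\sqrt{gs}+s\sqrt{g(g+m)}$, and we find this threshold including its logarithms. Our polynomial-time procedure has such an expansion when $n\gg m\sqrt{gs}+gs\sqrt m$. Under the hypergraphic planted clique conjecture, neither polynomial-time requirement can be lowered by a power of $n$.

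## 1. Introduction

Suppose that we observe
$$
y=X\theta+W\beta+\sigma\varepsilon,\qquad W\beta=\sum_{j=1}^MW_j\beta_j,\qquad \varepsilon\sim N(0,I_n).\tag{1.1}
$$
The $m$ columns of $X$ form the group of interest. The other columns come in $M$ groups $W_j$ of size $d$. At most $g$ of the vectors $\beta_j$ are nonzero, so $\beta$ has at most $s=gd$ nonzero entries. If the active groups were known, least squares would give a Gaussian estimator of $\theta$ and a chi-squared test as soon as $n\gg m+s$. We ask how large $n$ must be when they are unknown.

For one coefficient among $p$, the de-biasing methods of Zhang and Zhang (2014), van de Geer et al. (2014) and Javanmard and Montanari (2014) work when $n\gg(s\log p)^2$. Cai and Guo (2017) and Javanmard and Montanari (2018) proved corresponding lower bounds for unknown design covariance. Applied coordinatewise to a chi-squared statistic, these analyses require $m$ times as many observations.

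Mitra and Zhang (2016) posed the problem of removing this factor. They sought an estimator with
$$
\sqrt n(\hat\theta-\theta)=N(0,\sigma^2V)+\mathrm{Rem},\qquad \|\mathrm{Rem}\|_2=o_P(1),\tag{1.2}
$$
for very large $m$, the leading term being Gaussian given the design. They obtained (1.2), and hence chi-squared inference, by de-biasing a scaled group Lasso. Up to logarithms, the condition of their Theorem 1 is $n\gg gs(m+d)$. It remains linear in $m$ once the target is larger than one nuisance group.

Later work took several directions. Van de Geer and Stucky (2016) built chi-squared confidence sets with a remainder controlled in the supremum norm, and Zhang and Cheng (2017) calibrated maximum-type statistics. Bellec and Kuchibhotla (2019) weakened the requirement for a scalar target when the covariance is known. Cai, Zhang and Zhou (2022) did so under additional sparsity within groups. Guo et al. (2021) tested groups of any size against alternatives of squared size $n^{-1/2}$, whereas the classical scale is $\sqrt m/n$. Yang, Guo and Zhu (2022) studied quadratic score tests under conditions on the dependence between $X$ and $W$. The closest computational result is by Xie and Huang (2026), who gave low-degree bounds and a reduction from sparse canonical correlation analysis for testing one linear functional.

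Our results are summarized below, for $m=o(n)$ and with logarithms omitted.

| Goal | Procedures | Sample size | Status |
|---|---|---|---|
| Expansion and chi-squared inference | de-biased group Lasso | $gs(m+d)$ | sufficient (Mitra and Zhang) |
| Expansion | all | $m\sqrt{gs}+s\sqrt{g(g+m)}$ | necessary and sufficient |
| Expansion | polynomial time | $m\sqrt{gs}+gs\sqrt m$ | sufficient; conditionally optimal exponent |
| Chi-squared inference | polynomial time | $gs$ | sufficient; conditionally optimal exponent |

For example, if $m=d=g^2$, the four sample sizes are $g^6$, $g^{4.5}$, $g^5$ and $g^4$.

Three observations drive the upper bounds. First, a group costs $d/n$ to estimate but can be detected at squared norm about $\sqrt d/n$, as is familiar in sequence models (Kolar, Lafferty and Wasserman, 2011). We reach this level for correlated designs by a greedy rule related to block matching pursuit (Eldar, Kuppinger and Bölcskei, 2010). Second, the part of the squared bias that is linear in $m$ can be charged to prediction error. A semidefinite constraint certifies this; it adapts the dual relaxation of sparse eigenvalues in d'Aspremont et al. (2007) and Berthet and Rigollet (2013). Third, selecting on a pilot sample, as in Wasserman and Roeder (2009), makes the bias independent of the noise. A chi-squared statistic then tolerates a squared bias of $o(\sqrt m)$.

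The lower bounds use hidden correlations, following Cai and Guo (2017). The additional idea is that (1.2) forces $\hat\theta$ to be correlated with the direction of $\theta$, even when $\theta$ is far too small to detect.

Section 2 states the results and reduces the upper bounds to a working assumption, which Section 3 verifies. Section 4 proves the lower bounds, and Section 5 discusses their scope. The lemmas are proved in the Appendix.

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $W_S=(W_j,j\in S)$. A standard Gaussian matrix has independent $N(0,1)$ entries. Constants $c,C$ may change from line to line. "With high probability" means with probability tending to one. Such statements, and the symbols $O_P$ and $o_P$, are uniform over the parameter space.

## 2. Group Inference

Subsection 2.1 defines the two goals and Subsection 2.2 states the theorems. Subsections 2.3 and 2.4 describe the estimator and its score matrix.

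### 2.1. Group structure and inferential goals

The rows of $(X,W)$ are i.i.d. $N(0,\Sigma)$ and independent of $\varepsilon$. Fix $\kappa>1$. The space $\Theta$ consists of all $(\theta,\beta,\sigma,\Sigma)$ such that $\theta\in\mathbb R^m$, $\sigma>0$, the eigenvalues of $\Sigma$ lie in $[1/\kappa,\kappa]$, and $S^*=\{j:\beta_j\ne0\}$ has at most $g\le M$ elements. No sparsity is imposed on $\theta$ or $\Sigma^{-1}$. Let $\Omega$ be the leading $m\times m$ block of $\Sigma^{-1}$, and put
$$
L=\log(Mn),\qquad \ell=gL,\qquad \lambda_k=\sqrt{L(k+L)},\qquad r=g\lambda_d=\sqrt{\ell(s+\ell)}.
$$
All dimensions may depend on $n$, and we assume throughout that $m+s+\ell=o(n)$.

A *procedure* is a possibly randomized pair $(\hat\theta,\hat A)$ with $\hat A$ a symmetric matrix. Its pivot is $\Delta=\sqrt n\hat A(\hat\theta-\theta)$. It is *regular* if, for some constant $K$, the eigenvalues of $\sigma\hat A$ lie in $[1/K,K]$ with high probability. This says that its confidence ellipsoids have the classical size. The goals are as follows.

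**(E) Gaussian expansion.** On a possibly enlarged probability space, $\Delta=\xi+\mathrm{Rem}$, where $\xi\sim N(0,I_m)$ is independent of the design and $\|\mathrm{Rem}\|=o_P(1)$.

**(C) Chi-squared inference.** We have $\sup_\Theta\sup_t|P(\|\Delta\|^2\le t)-P(\chi_m^2\le t)|\to0$. Moreover, the resulting test of $\theta=\theta_0$ has power tending to one whenever $n\|\theta-\theta_0\|^2/(\sigma^2\sqrt m)\to\infty$.

We write **(E′)** for (E) without the requirement that $\xi$ be independent of the design.

### 2.2. Main results

Define
$$
N_{\rm stat}=rm+r^2\sqrt{1+m/\ell},\qquad N_{\rm poly}=rm+r^2\sqrt{1+m/L}.
$$
The lower bounds require that, for some fixed $\epsilon>0$,
$$
M\ge(gm)^2n^{\epsilon}.\tag{2.1}
$$

**Theorem 1.** *(i) If $N_{\rm stat}=o(n)$, there is a regular procedure satisfying (E) and*
$$
\operatorname{tr}(\hat A^{-2})\le(1+o_P(1))\,\sigma^2\operatorname{tr}\Omega.\tag{2.2}
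$$
*(ii) Under (2.1), if a regular procedure satisfies (E), then $N_{\rm stat}=o(n)$.*

*(iii) Under (2.1), if a regular procedure satisfies (E′), then $r^2\sqrt{1+m/\ell}=o(n)$ and $mg\sqrt d=O(n\log^3n)$.*

Thus dropping the conditioning on the design can save only logarithmic factors. The matrix $\sigma^2\Omega$ in (2.2) is the usual inverse Fisher information for $\theta$.

In statements about running time we allow real arithmetic and Gaussian sampling. Convex programs are solved to inverse-polynomial accuracy, which is absorbed in the constants.

**Theorem 2.** *Suppose either that $m\ge d$ and $r^2=o(n)$, or that $r^2\le n^{1-\epsilon}$ for some fixed $\epsilon>0$. Then there is a regular polynomial-time procedure satisfying (C) and (2.2). If also $N_{\rm poly}=o(n)$, it satisfies (E).*

The converse rests on the following unproved conjecture (Zhang and Xia, 2018; Luo and Zhang, 2020).

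**Hypergraphic planted clique conjecture.** *Fix $k\ge2$ and $0<a<1/2$. Consider the random $k$-uniform hypergraph on $N$ vertices with edge probability $1/2$. No randomized polynomial-time test distinguishes it, with errors tending to zero, from the same hypergraph with a clique planted on $\lfloor N^a\rfloor$ random vertices.*

**Theorem 3.** *Assume the conjecture and (2.1). Let $g,d,m,M$ be the ceilings of $n^{\gamma_g},n^{\gamma_d},n^{\gamma_m},n^{\gamma_M}$, with fixed nonnegative exponents and $\gamma_g>0$.*

*(i) If $2\gamma_g+\gamma_d>1$, there is $\eta>0$ such that no polynomial-time test of $\theta=0$ has, for all large $n$, size at most $1/3$ and power at least $2/3$ whenever $n\|\theta\|^2\ge n^\eta\sigma^2\sqrt m$. In particular, (C) is impossible in polynomial time.*

*(ii) If $2\gamma_g+\gamma_d+\gamma_m/2>1$, no regular polynomial-time procedure satisfies (E′).*

Theorem 1(iii) excludes (E′) when $\gamma_m+\gamma_g+\gamma_d/2>1$. In the setting of Theorem 3, the three theorems therefore decide whether each goal is attainable in polynomial time, for all exponents off the boundaries.

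### 2.3. A linear estimator and a working assumption

For the upper bounds we always have $r^2+m=o(n)$. Split the data into a pilot sample of size $n_0$ and a main sample of size $n_1=n-n_0$, where
$$
n/\log n\le n_0=o(n),\qquad r^2+m=o(n_0).\tag{2.3}
$$
In the upper bounds, $X,W,y$ refer to the main sample unless stated otherwise. Given a score matrix $Z\in\mathbb R^{n_1\times m}$ and an estimate $\hat\sigma$, set
$$
\hat\theta=Z^Ty/\sqrt{n_1},\qquad \hat A=\hat\sigma^{-1}\{(n/n_1)Z^TZ\}^{-1/2}.\tag{2.4}
$$
The output may be arbitrary if a step of the construction is infeasible.

**Working assumption with rate $N$.** *The pair $(Z,\hat\sigma)$ depends only on the two designs and the pilot responses. With high probability, $Z^TX=\sqrt{n_1}I_m$ and $\|Z\|\le C$. Moreover,*
$$
\hat\sigma/\sigma-1=O_P(n_0^{-1/2}),\qquad \|Z^TW\beta\|^2/\sigma^2=O_P(N/n_0).
$$

**Proposition 1.** *Under the working assumption, (2.4) is regular. It satisfies (E) if $N=o(n_0)$, and (C) if $N=o(n_0\sqrt m)$.*

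*Proof.* With high probability $\|X\|\le C\sqrt{n_1}$, so $Z^TX=\sqrt{n_1}I$ forces $Z^TZ\succeq cI$. Regularity follows. We have
$$
\Delta=(\sigma/\hat\sigma)(\xi+\delta),\qquad \xi=(Z^TZ)^{-1/2}Z^T\varepsilon,\qquad \delta=(Z^TZ)^{-1/2}Z^TW\beta/\sigma.
$$
Condition on the designs and the pilot responses. Then $\xi\sim N(0,I_m)$, while $\delta$ and $\hat\sigma$ are fixed. Hence $\|\Delta-\xi\|^2=O_P\{(m+N)/n_0\}$, which gives (E).

For any conditionally fixed $\nu$,
$$
\|\xi+\nu\|^2=\|\xi\|^2+\|\nu\|^2+O_P(\|\nu\|).
$$
Also $(\sigma/\hat\sigma)^2=1+o_P(m^{-1/2})$. If $N=o(n_0\sqrt m)$, taking $\nu=\delta$ gives $\|\Delta\|^2=\|\xi\|^2+o_P(\sqrt m)$. The $\chi^2_m$ law gives vanishing mass to intervals of length $o(\sqrt m)$, so the first part of (C) holds. Taking $\nu=\delta+\sqrt n(\hat\sigma/\sigma)\hat A(\theta-\theta_0)$ gives the power statement. ∎

### 2.4. Optimization of the score matrix

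For $|S|\le g$, we minimize $\|Z\|_F$ subject to
$$
Z^TX=\sqrt{n_1}I_m,\qquad Z^TW_S=0,\qquad \|Z\|\le C_0,\tag{2.5}
$$
and one of the following three constraints:
$$
\max_j\|Z^TW_j\|\le C_0\sqrt{d+L};\tag{2.6}
$$
$$
W^TZZ^TW\preceq C_0\frac m{n_1}W^TW+\Psi,\qquad \max_{j,l}\|\Psi_{jl}\|\le C_0\sqrt{(m+L)(d+L)};\tag{2.7}
$$
$$
\max_{|S'|\le g}\|Z^TW_{S'}\|\le C_0\sqrt{m+s+\ell}.\tag{2.8}
$$
Constraint (2.6) is of the type used by Mitra and Zhang. In (2.7), $\Psi$ is an additional symmetric variable with $d\times d$ blocks, and a Schur complement makes the constraint a linear matrix inequality. Only (2.8) is not of polynomial size.

We also need scores for the nuisance groups. In a sample of size $n'\in\{n_0,n_1\}$, these are solutions $U_j\in\mathbb R^{n'\times d}$ of the convex constraints
$$
U_j^TW_j=\sqrt{n'}I_d,\quad U_j^TX=0,\quad \|U_j\|\le C_0,\quad \max_{l\ne j}\|U_j^TW_l\|\le C_0\sqrt{d+L}.\tag{2.9}
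$$

**Lemma 1.** *For a sufficiently large $C_0=C_0(\kappa)$, the following hold with high probability.*

*(i) For every $|S|\le g$, some $Z^o(S)$ satisfies (2.5) and (2.8), and $\max_S\|Z^o(S)^TZ^o(S)-\Omega\|=o(1)$.*

*(ii) For any one such $S$ chosen independently of the main sample, $Z^o(S)$ satisfies (2.6) if $m<d$, and (2.7) if $m\ge d$.*

*(iii) In both samples, (2.9) is feasible for every $j$.*

The minimizers used below thus have $\|Z\|_F^2\le(1+o_P(1))\operatorname{tr}\Omega$. Once $\hat\sigma$ is consistent, this gives (2.2).

## 3. Verification of the Working Assumption

We first screen the nuisance groups, and then combine screening with each of the three constraints.

### 3.1. Screening at the detection level

This subsection uses the pilot sample. Put $D_{jl}=U_j^TW_l/\sqrt{n_0}$ for $j\ne l$, and $D_{jj}=0$. Then
$$
\|D_{jl}\|\le\mu_0:=C_0\sqrt{(d+L)/n_0},
$$
and $g\mu_0\to0$ by (2.3). For $|S|\le g$ and $j\notin S$, define
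$$
F_{j,S}=U_j^T-D_{jS}(I+D_{SS})^{-1}U_S^T.\tag{3.1}
$$
This matrix annihilates $X$ and $W_S$.

A *path* of length $t\ge0$ is a sequence $\pi=(l_0,\dots,l_t)$ with $l_0=j$ and $l_1,\dots,l_t\in S$. There are at most $g^t$ of them. Write $D_\pi=D_{l_0l_1}\cdots D_{l_{t-1}l_t}$, with $D_\pi=I$ if $t=0$. The Neumann series gives
$$
F_{j,S}=\sum_\pi(-1)^tD_\pi U_{l_t}^T,\qquad
\frac{F_{j,S}W\beta}{\sqrt{n_0}}=\beta_j+\sum_\pi\sum_{l\in S^*\setminus S}(-1)^tD_\pi D_{l_tl}\beta_l.\tag{3.2}
$$

We measure group $j$ in a norm $|x|_j=\max_{H\in\mathcal H_j}\|Hx\|$, where the families $\mathcal H_j$ depend only on the designs. Call them *admissible of order $k$* if each has at most $e^{CL}$ members, each contains a nonzero multiple of $I_d$, and
$$
\|H\|\le1,\qquad \|H^TH\|_F\le\sqrt k,\qquad |D_{jl}x|_j\le\mu|x|_l\ \text{ with }g\mu\to0.\tag{3.3}
$$

Let $\hat\sigma_S^2$ be the residual mean square from regressing $y$ on $(X,W_S)$, and set
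$$
Q_{j,S}=\max_{H\in\mathcal H_j}\big\{\|HF_{j,S}y\|^2-\hat\sigma_S^2\|HF_{j,S}\|_F^2\big\}.
$$
Start from $S=\emptyset$. While $|S|<g$ and $\max_{j\notin S}Q_{j,S}>2C_1\hat\sigma_S^2\lambda_k$, add a maximizing index to $S$. Denote the result by $\hat S$.

*Plain screening* uses $\mathcal H_j=\{I_d\}$ and $k=d$, and defines $\hat\sigma=\hat\sigma_{\hat S}$. *Weighted screening* is a second run with any admissible families, in which this $\hat\sigma$ replaces every $\hat\sigma_S$.

**Lemma 2.** *For a sufficiently large constant $C_1$, we have $\hat\sigma/\sigma-1=O_P(n_0^{-1/2})$, and either screening satisfies, with high probability,*
$$
\hat S\subseteq S^*,\qquad \max_{j\notin\hat S}|\beta_j|_j^2\le C\sigma^2\lambda_k/n_0.
$$

### 3.2. Polynomial-time procedures

*Proof of Theorem 2.* It suffices to verify the working assumption with $N=N_{\rm poly}$. Indeed, $N_{\rm poly}/\sqrt m\le C(r^2+m)=o(n_0)$, which gives (C). If $N_{\rm poly}=o(n)$, we choose $n_0$ in (2.3) with $N_{\rm poly}=o(n_0)$, which gives (E).

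*The case $m\ge d$.* Take $\hat S$ from plain screening, and compute $Z$ under (2.5) and (2.7) with $S=\hat S$. Let $\bar\beta$ be $\beta$ with the groups in $\hat S$ set to zero. Then
$$
\|Z^TW\beta\|^2\le C_0\frac m{n_1}\|W\bar\beta\|^2+C_0\sqrt{(m+L)(d+L)}\Big(\sum_j\|\bar\beta_j\|\Big)^2.
$$
The vector $\bar\beta$ is independent of the main sample, so $\|W\bar\beta\|^2/n_1=O_P(\|\bar\beta\|^2)$. By Lemma 2, the right side is
$$
O_P(\sigma^2/n_0)\big\{mg\lambda_d+g^2\lambda_d\sqrt{(m+L)(d+L)}\big\}=O_P(\sigma^2N_{\rm poly}/n_0).
$$

*The case $m<d$ and $r^2\le n^{1-\epsilon}$.* Here we screen mainly along the directions that can bias $\hat\theta$. Compute $Z_0$ under (2.5) and (2.6) with $S=\emptyset$. Let $U_j'$, $D_{jl}'$ and $\mu_1$ be the main-sample versions of $U_j$, $D_{jl}$ and $\mu_0$. Put $D_{0l}'=Z_0^TW_l/\sqrt{n_1}$, so that $\|D'_{0l}\|\le\mu_1$.

Let $\varrho=n^{-\epsilon/4}$ and $t_0=\lceil1/\epsilon\rceil$. Let $\mathcal H_l$ consist of $\varrho^{t_0}I_d$ and all products
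$$
\varrho^t(D'_{0l_0}/\mu_1)\bar D_{l_0l_1}\cdots\bar D_{l_{t-1}l_t},\qquad 0\le t<t_0,\quad l_t=l,
$$
where the other indices range over all groups and each $\bar D$ is either $D/\mu_0$ or $D'/\mu_1$. These families have polynomial size.

The products have $m$ rows, and $\varrho^{2t_0}\sqrt d\le1$. Hence the first two conditions of (3.3) hold with $k=m$. For $H\in\mathcal H_j$, the matrix $\varrho H\bar D_{jl}$ either belongs to $\mathcal H_l$ or has norm at most $\varrho^{t_0}$. Therefore
$$
|\bar D_{jl}x|_j\le|x|_l/\varrho.
$$
Since $g\mu_0/\varrho\le Cn^{-\epsilon/4}\sqrt{\log n}\to0$, the families are admissible.

Take $\hat S$ from weighted screening, and set
$$
Z^T=Z_0^T-D'_{0\hat S}(I+D'_{\hat S\hat S})^{-1}(U'_{\hat S})^T.
$$
Then $Z^TX=\sqrt{n_1}I$, $Z^TW_{\hat S}=0$ and $\|Z-Z_0\|\le Cg\mu_1\to0$, so (2.2) is preserved. Expanding as in (3.2), with paths starting from $0$, gives
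$$
\|Z^TW\beta\|\le\sqrt{n_1}\,g\mu_1\sum_{t\ge0}(g\mu_1/\varrho)^t\max_{l\notin\hat S}|\beta_l|_l.
$$
By Lemma 2, its square is at most $C\sigma^2g^2(d+L)\lambda_m/n_0\le C\sigma^2N_{\rm poly}/n_0$ with high probability. ∎

### 3.3. Exhaustive search

*Proof of Theorem 1(i).* We select $S$ by pairwise comparison, in the spirit of Goldenshluger and Lepski (2011). Choose $n_0$ with $N_{\rm stat}=o(n_0)$, and take $\hat\sigma$ from plain screening. For every $|S|\le g$, compute $Z(S)$ under (2.5) and (2.8).

For $|S'|\le g$, let $\hat\beta^{S\cup S'}$ be the pilot least squares estimate of $\beta$ from the columns $(X,W_{S\cup S'})$, extended by zeros. Define
$$
\zeta_{S,S'}=Z(S)^TW\hat\beta^{S\cup S'}.
$$
Given the designs, this vector is Gaussian with covariance $\sigma^2\Lambda_{S,S'}$, where $\Lambda_{S,S'}$ is known. Set
$$
Q(S,S')=\|\zeta_{S,S'}\|^2-\hat\sigma^2\operatorname{tr}\Lambda_{S,S'},\qquad \hat S\in\arg\min_S\max_{S'}Q(S,S').
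$$

There are at most $e^\ell$ sets $S$. By (A.1) in the Appendix, with high probability all the pilot Gram matrices involved have eigenvalues at least $cn_0$. Together with (2.5) and (2.8), this gives
$$
\operatorname{rank}\Lambda_{S,S'}\le m\wedge s,\qquad \|\Lambda_{S,S'}\|\le C(m+s+\ell)/n_0.
$$
Considering $m\ge s$ and $m<s$ separately shows that
$$
(m+s+\ell)\{\sqrt{(m\wedge s)\ell}+\ell\}\le CN_{\rm stat}.
$$

If $S=S^*$ or $S'=S^*$, the mean of $\zeta_{S,S'}$ is $\nu_S=Z(S)^TW\beta$. Apply (A.3) with $t=2\ell$ to all such pairs. Estimating $\sigma$ adds only $o_P(1)\sigma^2\|\Lambda_{S,S'}\|\sqrt{m\wedge s}$. Hence, with high probability, all such pairs satisfy
$$
\big|Q(S,S')-\|\nu_S\|^2\big|\le\tfrac12\|\nu_S\|^2+e_n,\qquad e_n=C\sigma^2N_{\rm stat}/n_0.
$$
Since $\nu_{S^*}=0$,
$$
\tfrac12\|\nu_{\hat S}\|^2-e_n\le Q(\hat S,S^*)\le\max_{S'}Q(S^*,S')\le e_n.
$$
Thus $Z(\hat S)$ satisfies the working assumption with $N=N_{\rm stat}$, and Proposition 1 applies. ∎

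## 4. Lower Bounds

### 4.1. Three tools

The first tool turns a Gaussian matrix into a regression sample. Let $B\in\mathbb R^{m\times Md}$ and $\tau\ge0$, and let $v$ be a unit vector supported on at most $g$ groups. Consider the $(m+1)\times Md$ observation
$$
Y=2\sqrt n\begin{pmatrix}B\\ \tau v^T\end{pmatrix}+\text{standard Gaussian noise}.\tag{4.1}
$$

**Lemma 3.** *There are $c_\kappa>0$ and a polynomial-time randomized map, not depending on $(B,\tau,v)$, with the following property. If $\|B\|+\tau\le c_\kappa$, it sends $Y$ to within $e^{-cn}$, in total variation, of a sample from a point of $\Theta$ with*
$$
\theta=-\frac{\tau Bv}{1+\tau^2},\qquad \sigma^2=\frac1{1+\tau^2}.
$$

All parameters used below have $\sigma\in[1/2,1]$. We may therefore clip the eigenvalues of a regular $\hat A$ to $[1/K,2K]$, which changes the procedure with vanishing probability. Put $T=\sqrt n\hat A\hat\theta$. Under (E′),
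$$
\|T-\xi-\sqrt n\hat A\theta\|=o_P(1).\tag{4.2}
$$
This remains true, with $\xi$ independent of the parameter, under any prior that gives $\Theta$ probability tending to one. (Use measurably chosen optimal couplings for the cost $\|\cdot\|\wedge1$.) It also survives an $o(1)$ change of the data law in total variation.

For $R\ge1$, write $T_R=T\,1\{\|T\|\le R\sqrt m\}$. The second tool converts (4.2) into a statement about expectations.

**Lemma 4.** *Suppose (4.2) holds, $u\in\mathbb R^m$ is independent of $\xi$, and $E\|u\|^4+E\|\sqrt n\theta\|^4\le C$. If $\limsup_nE(u^TT_R)^2\le CR^2$ for every $R$, then*
$$
\limsup_n\big|Eu^TT_R-\sqrt n\,Eu^T\hat A\theta\big|\le C'/R.
$$

The third tool controls overlaps. The *sign prior* for $v$ chooses $g$ groups uniformly and fills them with independent symmetric entries $\pm s^{-1/2}$. Put $r'=\sqrt{(s+\ell)(m+\ell)}$, so that $r\le r'=o(n)$ and $rr'=r^2\sqrt{1+m/\ell}$.

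**Lemma 5.** *Let $v,v'$ have the sign prior and let $u,u'$ be uniform on $\{\pm m^{-1/2}\}^m$, all independent. Put $\rho=v^Tv'$ and $\omega=u^Tu'$. Under (2.1), for some $c_1>0$,*
$$
E\big[\exp\{c_1|\rho|(r'|\omega|+r)\}\,1\{\rho\ne0\}\big]=o(m^{-2}).
$$

### 4.2. Statistical lower bounds

*Proof of Theorem 1(ii) and (iii).* Each of the three steps argues by contradiction along a subsequence.

**Step 1: (E′) implies $rr'=o(n)$.** Suppose $n\le C_*rr'$. Draw $u,v$ as in Lemma 5, and apply Lemma 3 with
$$
B=\alpha uv^T,\qquad 4n\alpha^2=c_1r',\qquad 4n\tau^2=\frac{c_1n}{C_*r'}\le c_1r.
$$
Then $\alpha,\tau\to0$, and $\sqrt n\alpha\tau$ is a positive constant. Hence $\sqrt n\,u^T\hat A\theta\le-c$.

Let $P_0$ be the pure noise law in (4.1), and let $\mathcal L_{u,v}$ be the likelihood ratio. For $k=1,2$, set $f_k=E_{u,v}[\mathcal L_{u,v}u^{\otimes k}]$. Lemma 5 gives
$$
E_0\|f_k-Eu^{\otimes k}\|_F^2=E\big[\omega^k\{e^{4n\rho(\alpha^2\omega+\tau^2)}-1\}\big]=o(m^{-2}).
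$$
Since $E(u^TT_R)^k=E_0\langle T_R^{\otimes k},f_k\rangle$, the Cauchy–Schwarz inequality yields
$$
Eu^TT_R\to0,\qquad E(u^TT_R)^2\le R^2+o(1).
$$
This contradicts Lemma 4 for large $R$.

**Step 2: (E) implies $rm=o(n)$.** Suppose $n\le C_*rm$. Step 1 gives $r^2=o(n)$, so $n/m^2\to0$. Take $\Sigma=I$, $\sigma=1$ and $\tau^2=c_2/m$, where $c_2$ is a small constant. Then $n\tau^2\le c_2C_*r$ and $n\tau^4\to0$. Now let $P_0$ be the regression law with $\theta=\beta=0$. We compare three experiments.

- **I.** Take $\theta=0$ and $\beta=\tau v$, with the sign prior. Put $w=Wv$ and $u=X^Tw/\sqrt{nm}$.
- **I′.** Take $y=\tau w+\varepsilon$ and define $u$ in the same way, but with $w\sim N(0,I_n)$ independent of the design.
- **II.** Take $\beta=0$ and $\theta=u/\sqrt n$, with $u\sim N(0,I_m/m)$.

In I, the vector $u$ depends only on the parameter and the design, so (E) makes it independent of $\xi$.

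We first show that the first two moments of $u^TT_R$ in I and I′ differ by $o(1)$. Let
$$
f_k=E_v\big[e^{\tau y^Tw-\tau^2\|w\|^2/2}u^{\otimes k}\big],\qquad \bar f_k=E_0[f_k\mid X,y].
$$
The moments in I and I′ are $E_0\langle T_R^{\otimes k},f_k\rangle$ and $E_0\langle T_R^{\otimes k},\bar f_k\rangle$. Integrating out $y$ gives
$$
E_0\|f_k-\bar f_k\|_F^2=E\{\phi_k(\rho)-\phi_k(0)\},\qquad \phi_k(\rho)=E\big[(u^Tu')^ke^{\tau^2w^Tw'}\big].
$$
Here $w,w'$ are standard Gaussian vectors with coordinatewise correlation $\rho$, and $u'=X^Tw'/\sqrt{nm}$. By Cauchy–Schwarz,
$$
|\phi_k(\rho)|\le C\{(1-2\tau^2\rho)^2-4\tau^4\}^{-n/4}\le Ce^{Cn\tau^2|\rho|}.
$$
For small $c_2$, Lemma 5 gives $E_0\|f_k-\bar f_k\|_F^2=o(m^{-2})$. This proves the claim.

Next put $z=X^Ty/(m\sqrt n)$. Given the data, $u$ is Gaussian in both I′ and II:

- In I′, its mean is $\sqrt{c_2}\,z/(1+\tau^2)$ and its covariance is at most $X^TX/(nm)$.
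- In II, its mean is $\{I+X^TX/(nm)\}^{-1}z$ and its covariance is at most $I/m$.

We have $E\|z\|^2\le C/m$ in both experiments and under $P_0$. Thus $E(z^TT_R)^2\le CR^2$ under all three laws, and $E(u^TT_R)^2\le CR^2$ in I′ and II.

The data laws in I′ and II have Kullback–Leibler divergences $O(n\tau^4)$ and $O(1/m)$ from $P_0$, so both approach $P_0$ in total variation. With $\gamma=E_0z^TT_R$, it follows that
$$
E_{\rm I}\,u^TT_R=\sqrt{c_2}\,\gamma+o(1),\qquad E_{\rm II}\,u^TT_R=\gamma+o(1).
$$
Lemma 4 applied to I gives $\limsup\sqrt{c_2}|\gamma|\le C/R$. Applied to II, it gives $\liminf\gamma\ge1/K-C/R$. These are incompatible for large $R$. Steps 1 and 2 prove part (ii).

**Step 3: (E′) implies $mg\sqrt d=O(n\log^3n)$.** Suppose $mg\sqrt d/(n\log^3n)\to\infty$. Use only the first $M_0=\lceil n\log^2n/d\rceil$ groups; eventually $2g\le M_0\le gm\le M$. On these groups, give $v$ the sign prior and take $B=\varsigma\Xi$, where $\Xi$ is an independent standard Gaussian matrix. Set
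$$
\varsigma^2=\frac{c_3}{M_0d},\qquad \tau^2=\frac1{nm\varsigma^2},\qquad u=\frac{\Xi v}{\sqrt m}.
$$
Let $z$ now denote the last row of (4.1). Its nonzero means are $\pm h$, where
$$
h^2=\frac{4n\tau^2}{s}=\frac{4M_0}{c_3mg}=o\Big(\frac1{\sqrt d\log n}\Big).
$$
In particular $\tau\to0$. For small $c_3$, Lemma 3 applies with high probability, and $\sqrt n\theta=-u/(1+\tau^2)$.

We bound $\Lambda=E[vv^T\mid z]$, which has trace one. With probability at least $1-n^{-2}$, every $j\le M_0$ satisfies
$$
\|z_j\|_\infty^2\le C\log n,\qquad \big|\|z_j\|^2-d\big|\le C\sqrt d\log n.
$$
The posterior probability of a support is proportional to the product of the weights $\prod_i\cosh(hz_{ji})$ of its groups. On the event above, each weight equals $\exp\{h^2d/2+O(1)\}$. Swapping a selected group with an unselected one therefore changes the probability by a bounded factor. It follows that a given group has posterior inclusion probability at most $Cg/M_0$, and a given pair at most $C(g/M_0)^2$.

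Given also the support, the active entries of $v$ are independent, with means $s^{-1/2}\tanh(hz_{ji})$ and variances at most $1/s$. The mean of each group has squared norm at most $Ch^2\log n/g$. Consequently,
$$
\|\Lambda\|\le\frac{Cg}{M_0s}+C\Big(\frac g{M_0}+\frac{g^2}{M_0}\Big)\frac{h^2\log n}{g}\le\frac{C\log n}m.
$$
Since $\|\Lambda\|\le1$ always, $E\|\Lambda\|\le C\log n/m$.

Write $\Xi=\sqrt\eta\,\Xi_1+\sqrt{1-\eta}\,\Xi_2$, where $\Xi_1$ is the standardized upper part of $Y$ and $\Xi_2$ is standard Gaussian and independent of $(Y,v)$. Here $\eta\le4n\varsigma^2\le C/\log^2n$. Split $u=u_1+u_2$ accordingly. Then $Eu_2^TT_R=0$ and $E(u_2^TT_R)^2\le R^2$. Since $\Xi_1$ is independent of $(z,v)$, inequality (A.2) gives
$$
E(u_1^TT_R)^2\le\eta R^2E\|\Xi_1\Lambda\Xi_1^T\|\le C\eta R^2(1+mE\|\Lambda\|)\to0.
$$
Thus $Eu^TT_R\to0$, whereas $\sqrt nEu^T\hat A\theta\le-c$. This contradicts Lemma 4. Steps 1 and 3 prove part (iii). ∎

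### 4.3. Computational lower bounds

*Proof of Theorem 3.* We turn one hypergraph into many regression samples whose targets share a direction.

Fix a large integer $q$. Given a hypergraph on $N$ vertices, let $n=N^q$, and let the clique size be $N_*=\lfloor N^{1/2-1/q}\rfloor$. Write $x\approx x'$ if $N^{-C}\le x/x'\le N^C$ for large $N$, with $C$ independent of $q$. Such factors are arbitrarily small powers of $n$ when $q$ is large.

*Flattening.* Let $k_1$ be the least integer with $k_1(1/2-1/q)>q(\gamma_g+\gamma_m)$. Put $k_2=\lfloor q\gamma_d\rfloor$ and $k_3=\lfloor q\gamma_m\rfloor$, and use hypergraphs of order $k=k_1+k_2+k_3$.

Choose $k$ disjoint vertex classes of size $N'=\lfloor N/k\rfloor$. The edges meeting every class form a three-way array with side lengths $(N')^{k_i}$. Under the null, its entries are independent fair bits. Under the alternative, the entries in a box $A_1\times A_2\times A_3$ are replaced by ones. With high probability $|A_i|=(1+o(1))(N_*/k)^{k_i}$, so
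$$
gm\ll|A_1|\approx gm,\qquad \sqrt d\ge|A_2|\approx\sqrt d,\qquad \sqrt m\ge|A_3|\approx\sqrt m.
$$

*Batching.* Assign each slice along the first axis, independently and uniformly, to one of $J=\lceil2(N_*/k)^{k_1}/g\rceil$ batches. Note that $J/m\to\infty$. By Chernoff's inequality, with high probability every batch has at most $2(N')^{k_1}/J\approx g^2m$ slices. This is at most $M$ for large $q$. Under the alternative, with high probability every batch also has between $g/4$ and $g$ planted slices.

Pad each batch with fair bits to size $M\times d\times(m+1)$. Condition on the clique and the assignment, so that the batches are independent.

*From bits to Gaussians.* We use the device of Ma and Wu (2015). Let $h=1/\log N$, and let $\varphi$ be the standard normal density. The function $f=\min\{\varphi(\cdot-h),2\varphi\}$ has mass $1-\eta_0$, with $\eta_0\le e^{-c/h^2}$. Replace each zero by a draw from $f_0=(2\varphi-f)/(1+\eta_0)$, and each one by a draw from $2\varphi-f_0\ge f$. Both densities can be sampled by rejection.

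A fair bit becomes exactly $N(0,1)$, and a planted bit becomes $N(h,1)$ up to total variation $\eta_0$. The total error vanishes. Each batch is now an $(m+1)\times Md$ Gaussian matrix. Its mean is zero under the null and $h1_{A_3}1_{\mathcal I}^T$ under the alternative, where $\mathcal I$ meets at most $g$ groups and $g|A_2|/4\le|\mathcal I|\le g|A_2|$.

*Embedding.* Multiply on the left by an orthogonal matrix whose last row is $(m+1)^{-1/2}(1,\dots,1)$. Scale the first $m$ rows by $t$, where $t^2=\min\{1,n/(g\sqrt{dm})\}$, and add noise to restore unit variance. Under the alternative, the result has the form (4.1) with $B=\alpha uv^T$. The unit vector $u$ is common to all batches, and
$$
4n\tau^2=\frac{h^2|\mathcal I||A_3|^2}{m+1},\qquad 4n\alpha^2=t^2h^2|\mathcal I||A_3|\Big(1-\frac{|A_3|}{m+1}\Big).
$$
Since $\alpha,\tau\le h\to0$, Lemma 3 yields $J$ independent regression samples, with vanishing total error. Under the null, all have $\theta=0$. Under the alternative, each $\theta$ is parallel to $u$ and
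$$
n\|\theta\|^2\approx\min\{g\sqrt d,\ g^2d\sqrt m/n\}.\tag{4.3}
$$

*Part (i).* If $2\gamma_g+\gamma_d>1$, then (4.3) exceeds $n^\eta\sqrt m$ for some $\eta>0$ and large $q$. A majority vote of the assumed test over the batches detects the clique with vanishing error.

*Part (ii).* Now (4.3) exceeds $n^\eta$ for some $\eta>0$ and large $q$. Compute $T^{(i)}=\sqrt n\hat A\hat\theta$ on batch $i$. To discard the batches on which the expansion fails, we use reweighting from robust estimation (Diakonikolas et al., 2019). Solve the convex program
$$
\min\Big\{\Big\|\frac1J\sum_iw_iT^{(i)}T^{(i)T}\Big\|:\ 0\le w_i\le1,\ \sum_iw_i\ge\frac{3J}4\Big\}.
$$
Under the null, (4.2) and Markov's inequality show that $w_i=1\{\|T^{(i)}-\xi^{(i)}\|\le1\}$ is feasible with high probability. The $\xi^{(i)}$ are independent and $J\gg m$, so (A.1) bounds the value by $5$ with high probability.

Under the alternative, (4.2) and regularity give $|u^TT^{(i)}|\ge cn^{\eta/2}$ for at least $3J/4$ batches, with high probability. Every feasible $w$ gives these batches weight at least $J/2$, so the value is at least $c^2n^\eta/2$. Comparing the value with $5$ detects the clique.

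Both algorithms run in time polynomial in $N$, contradicting the conjecture. ∎

## 5. Summary and Discussion

Chi-squared inference and the expansion (1.2) respond differently to the size of the target. The first is available in polynomial time under a condition that does not involve $m$, beyond $m=o(n)$. The second has the exact threshold $N_{\rm stat}$, which grows linearly in $m$ for large targets. An approach to large-group testing that passes through (1.2) must therefore pay for the group size. Under the planted clique hypothesis, polynomial-time computation raises the cost of (1.2) by a further factor that can be as large as about $\sqrt g$.

Our upper bounds use Gaussian designs, whereas Mitra and Zhang (2016) allow sub-Gaussian ones, and the tuning constants depend on $\kappa$. The lower bounds use the fact that $\theta$ is unrestricted. We have not studied the numerical performance of the procedures; a fast solver for (2.7) and data-driven tuning would be needed in practice.

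## Appendix

We use standard Gaussian inequalities (Vershynin, 2018). Let $\Xi$ be an $a\times b$ standard Gaussian matrix, and let $A$ be a fixed matrix of rank at most $k$. With probability at least $1-Ce^{-t}$,
$$
\|\Xi^T\Xi-aI\|\le C\{\sqrt{a(b+t)}+b+t\},\qquad \|A\Xi\|\le C\|A\|\sqrt{k+b+t}.\tag{A.1}
$$
The Chevet and Hanson–Wright inequalities give, for $q\ge2$,
$$
E\|A\Xi\|^2\le C(\|A\|_F^2+b\|A\|^2),\qquad \|\varepsilon^TA\varepsilon-\operatorname{tr}A\|_{L_q}\le C(\sqrt q\|A\|_F+q\|A\|).\tag{A.2}
$$
Consequently, if $\zeta\sim N(\nu,\Lambda)$ and $\operatorname{rank}\Lambda\le k$, then with probability at least $1-Ce^{-t}$,
$$
\big|\|\zeta\|^2-\operatorname{tr}\Lambda-\|\nu\|^2\big|\le\tfrac12\|\nu\|^2+C\|\Lambda\|(\sqrt{kt}+t).\tag{A.3}
$$

**Proof of Lemma 1.** Write $X=W\Gamma+\Xi\Omega^{-1/2}$, with $\Xi$ standard Gaussian and independent of $W$. Let $P$ be the projection onto the orthogonal complement of the columns of $W_S$, and set
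$$
Z^o(S)=\sqrt{n_1}P\Xi(X^TP\Xi)^{-1}.
$$
The equalities in (2.5) hold by construction.

With high probability, $\|W\Gamma\|$ and all $\|W_{S'}\|$ with $|S'|\le g$ are at most $C\sqrt{n_1}$. Condition on $W$ and apply (A.1) with $t=3\ell$. Uniformly in $S$ and $S'$, in spectral norm,
$$
\Xi^TP\Xi/n_1=I+o(1),\qquad X^TP\Xi/n_1=\Omega^{-1/2}+o(1),
$$
and $\|W_{S'}^TP\Xi\|\le C\sqrt{n_1(m+s+\ell)}$. This proves (i).

For one fixed $S$, taking $t=3L$ gives $\max_j\|W_j^TP\Xi\|\le C\sqrt{n_1(m+d+L)}$. This is (2.6) when $m<d$.

Next, $Z^oZ^{oT}\preceq(C/n_1)P\Xi\Xi^TP$. Hence the matrix inequality in (2.7) holds with
$$
\Psi=(C/n_1)W^TP(\Xi\Xi^T-mI)PW.
$$
Restrict $\Xi\Xi^T-mI$ to the span of $PW_j$ and $PW_l$, which has dimension at most $2d$. Then (A.1) with $t=3L$ gives $\max_{j,l}\|\Psi_{jl}\|\le C\{\sqrt{m(d+L)}+d+L\}$. This suffices when $m\ge d$.

For (iii), repeat the construction with $(X,W_S)$ replaced by $(W_j,X)$, and with $\Xi$ the standardized population residual of $W_j$ on all other columns. Use $t=3L$ and a union bound over pairs $(j,l)$. ∎

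**Proof of Lemma 2.** By scaling, take $\sigma=1$. Condition on the designs, and put
$$
b=\sqrt{n_0}\beta,\qquad a_S=\max_{l\notin S}|b_l|_l.
$$
We first show that, with high probability, for all $S\subseteq S^*$, $j\notin S$ and $H\in\mathcal H_j$,
$$
\big|\|HF_{j,S}y\|^2-\|HF_{j,S}\|_F^2-\|Hb_j\|^2\big|\le a_S^2/10+C\lambda_k.\tag{A.4}
$$
Write $F_{j,S}y=\nu+F_{j,S}\varepsilon$. By (3.2) and (3.3), $|\nu-b_j|_j\le2g\mu a_S$. Hence $\|H\nu\|^2-\|Hb_j\|^2=o(a_S^2)$.

Expand $\|HF_{j,S}\varepsilon\|^2-\|HF_{j,S}\|_F^2$ over pairs of paths. Bound it by the sum of the absolute values of the terms, taken over all paths in $S^*$. This bound does not depend on $S$. By (A.2), a pair of lengths $t,t'$ contributes $L_q$ norm at most $C\mu_0^{t+t'}(\sqrt{kq}+q)$. There are at most $g^{t+t'}$ such pairs, so the sum has $L_q$ norm at most $C(\sqrt{kq}+q)$.

Expand the cross term $\nu^TH^THF_{j,S}\varepsilon$ in the same way. From each summand, factor out the norm $|b_l|_l\le a_S$ of the coefficient block that it contains. The result is at most $a_S$ times a sum of absolute Gaussian variables that does not depend on $S$. By (3.3), this sum has $L_q$ norm at most $C\sqrt q$.

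Take $q$ to be a large multiple of $L$. Markov's inequality and a union bound over $(j,H)$ prove (A.4).

We turn to the variance estimates in plain screening. Let $P_S$ be the projection onto the columns of $(X,W_S)$. For $S\subseteq S^*$,
$$
\|(I-P_S)y\|^2=\|(I-P_{S^*})\varepsilon\|^2+\|(P_{S^*}-P_S)y\|^2.
$$
The last term is noncentral chi-squared with at most $s$ degrees of freedom. Its noncentrality is at most $Cga_S^2$ on the event $\|W_{S^*}\|\le C\sqrt{n_0}$. Apply (A.3) with $t=\ell$ to the at most $2^g$ subsets. Since $r^2=o(n_0)$, we obtain, uniformly in $S\subseteq S^*$,
$$
|\hat\sigma_S^2-1|\le O_P(n_0^{-1/2})+Cga_S^2/n_0.\tag{A.5}
$$
As $\|F_{j,S}\|_F^2+\lambda_d\le C(d+L)$, using $\hat\sigma_S$ in place of $1$ changes the statistics and the threshold by $o_P(1)(\lambda_d+a_S^2)$.

Thus, for large $C_1$, with high probability
$$
\big|Q_{j,S}-|b_j|_j^2\big|\le a_S^2/8+C_1\lambda_k\qquad\text{for all }S\subseteq S^*,\ j\notin S.\tag{A.6}
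$$
Suppose the current set is contained in $S^*$ and a maximizer $j$ is inactive. Then
$$
7a_S^2/8-C_1\lambda_k\le Q_{j,S}\le a_S^2/8+C_1\lambda_k.
$$
This forces $a_S^2\le8C_1\lambda_k/3$ and $Q_{j,S}\le4C_1\lambda_k/3$, which is below the threshold. By induction, $\hat S\subseteq S^*$.

At termination, either $\hat S=S^*$, or the stopping rule and (A.6) give $a_{\hat S}^2\le4C_1\lambda_k$. Inserting this in (A.5) gives $\hat\sigma-1=O_P(n_0^{-1/2})$.

In weighted screening, $\|HF_{j,S}\|_F^2\le C\operatorname{tr}(H^TH)\le C\sqrt{dk}$. Using $\hat\sigma$ therefore changes the statistics and the threshold by $o_P(\lambda_k)$. So (A.6) holds again, and the same induction applies. ∎

**Proof of Lemma 3.** Consider a row $(x,w,y)$ with $w=B^Tx+\tau vy+e$, where $x,y,e$ are independent and standard Gaussian. Given $(x,w)$, the response is Gaussian with mean $\tau v^T(w-B^Tx)/(1+\tau^2)$ and variance $1/(1+\tau^2)$. The covariance of $(x,w)$ is within $\|B\|+\|B\|^2+\tau^2$ of the identity. For small $c_\kappa$, this is a point of $\Theta$ with the stated parameters.

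To simulate it, draw a standard Gaussian $n\times(m+1)$ matrix $V=(X,y)$. Except with probability $e^{-cn}$, we have $\|V\|\le2\sqrt n$. With a fresh standard Gaussian matrix $\Xi$, put
$$
W=\frac{VY}{2\sqrt n}+\Big(I-\frac{VV^T}{4n}\Big)^{1/2}\Xi.
$$
Given $V$, this equals $XB+\tau yv^T$ plus standard Gaussian noise, as required. ∎

**Proof of Lemma 4.** Let $G=u^T(\xi+\sqrt n\hat A\theta)$. Then $EG^2\le C$ and $EG=\sqrt nEu^T\hat A\theta$. By (4.2) and the fourth moment bound,
$$
\limsup_nP(\|T\|>R\sqrt m)\le C/R^4.
$$
Outside this event, $u^TT_R-G=o_P(1)$. The second moment of this difference is eventually at most $CR^2$. Cauchy–Schwarz gives $\limsup_nE|u^TT_R-G|\le C'/R$. ∎

**Proof of Lemma 5.** The supports of $v$ and $v'$ share exactly $j\ge1$ groups with probability at most $(g^2/M)^j$. Given this, $\rho=\sqrt{jd}\,\zeta/s$ and $\omega=\zeta'/\sqrt m$, where $\zeta,\zeta'$ are independent standardized Rademacher sums. Using also $|\rho|\le j/g\le1$ and $|\omega|\le1$, we get
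$$
|\rho|(r'|\omega|+r)\le(|\zeta|+\sqrt{jL})(|\zeta'|+2\sqrt{jL})\le4(\zeta^2+\zeta'^2+jL).
$$
Such sums satisfy $Ee^{\zeta^2/4}\le\sqrt2$. For $c_1\le1/16$, the expectation in the lemma is therefore at most
$$
2\sum_{j\ge1}\{g^2(Mn)^{4c_1}/M\}^j.
$$
By (2.1) and $gm\le n^2$, we have $m^2g^2(Mn)^{4c_1}/M\le n^{20c_1-\epsilon(1-4c_1)}$. This tends to zero for small $c_1$. ∎
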